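\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inter}{\operatorname{int}}

\title[Siegel Disks and Unbounded Singular Sets]{Siegel Disks of Entire Functions\\ with Unbounded Singular Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Rempe, if an entire function with bounded singular set maps the boundary of a Siegel disk homeomorphically to itself, then the disk is bounded. We extend this to functions with unbounded singular sets. It suffices that the large singular values lie in a closed, forward invariant, locally connected set which has finitely many components and avoids the closure of the disk.

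We also show that the theorem does not extend to all entire functions. For every irrational rotation number there is an unbounded Siegel disk whose boundary is mapped homeomorphically and contains no singular value.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main Results}

Let $U$ be an invariant Siegel disk of a nonlinear entire function $f$. Herman \cite{H} showed that $\partial U$ contains a critical point under three conditions: the rotation number is Diophantine, $U$ is bounded, and $f\colon\partial U\to\partial U$ is a homeomorphism. Rempe \cite[Theorem 1]{R} proved that the third condition implies the second when the set $S(f)$ of singular values is bounded. He left open what happens for other entire functions, including whether their Siegel disk boundaries should be expected to contain singular values.

Ch\'eritat and Roesch \cite{CR} and Benini and Fagella \cite{BF} later removed the third condition for bounded disks of certain maps with two singular values. Here we keep that condition and examine the hypothesis on $S(f)$.

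\begin{mainthm}[Bounded Siegel disks]\label{thm:bounded}
Let $U$ be a Siegel disk of $f$ such that $f\colon\partial U\to\partial U$ is a homeomorphism. Suppose that there is a closed, locally connected set $E\subset\C\setminus\cl U$ with finitely many components such that $f(E)\subset E$ and $S(f)\setminus E$ is bounded. Then $U$ is bounded.

Hence $\partial U$ contains a critical point if the rotation number is Diophantine.
\end{mainthm}

\begin{remark}
The case of bounded (or empty) $E$ is Rempe's theorem, which we do not reprove. The hypothesis on $E$ also holds for
\[ f(z)=z+1+P(z)e^{-z}, \]
where $P$ is any nonconstant polynomial. For large $R$, the set
\[ E=\{z\colon \re z\geq R,\ |P(z)e^{-z}|\leq 1/2\} \]
is a closed topological half-plane, is mapped into its own interior, and lies in a Baker domain. The function $f$ has finite order, so it has only finitely many asymptotic values. Along its infinite sequence of critical points $c$ we have $\re c\to+\infty$, $P(c)e^{-c}\to1$ and $f(c)=c+2+o(1)$. Thus $S(f)$ is unbounded, while $S(f)\setminus E$ is finite. Taking $P(z)=(\lambda-2)z-1$ gives a fixed point of any prescribed multiplier $\lambda$ at $0$.
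\end{remark}

Invariance can be traded for the absence of wandering domains.

\begin{mainthm}[Maps without wandering domains]\label{thm:wandering}
Let $U$ be a Siegel disk of $f$ such that $f\colon\partial U\to\partial U$ is a homeomorphism. Suppose that all singular values outside some disk lie in the union of $U$ and finitely many components of $\C\setminus\cl U$ (for example, in finitely many Fatou components). If $f$ has no unbounded wandering domain, then $U$ is bounded.
\end{mainthm}

One would like to drop all assumptions on $S(f)$. This is impossible, whatever the rotation number.

\begin{mainthm}[Unbounded nonsingular Siegel disks]\label{thm:example}
For every irrational $\theta$ there is a transcendental entire function $f$ with an unbounded Siegel disk $U$ of rotation number $\theta$ such that
\begin{enumerate}
\item $f\colon\partial U\to\partial U$ is a homeomorphism;
\item $S(f)$ is discrete and disjoint from $\partial U$.
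\end{enumerate}
In particular, $\partial U$ contains no critical point.
\end{mainthm}

So both conclusions of \cite[Theorem 1]{R} fail for general entire functions, and boundedness cannot be omitted from Herman's theorem.

\begin{remark}
The closest earlier construction is that of Geyer \cite{G}. He realizes every irrational number as the rotation number of an unbounded Siegel disk of an entire function without critical points. That statement does not control the boundary map or the position of the singular values. We obtain no bound on the growth of our examples, and do not know whether they can have finite order.
\end{remark}

\subsection*{Idea and Structure of the Proof}

Suppose that $U$ is unbounded and that $f|_{\partial U}$ is a homeomorphism. In Section \ref{sec:gaps} we show that the components of $\C\setminus\cl U$ are permuted without cycles, and that large points of $\cl U$ circulate among them like the rotation. Related results for surface homeomorphisms are due to Koropecki, Le Calvez and Nassiri \cite{KLN}. The invariant curves in $U$ allow us to argue directly.

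The proof in \cite{R} rests on strong expansion near infinity, which is unavailable here. We only know that inverse branches increase a certain hyperbolic distance by at most a constant. In Section \ref{sec:bounded} we deduce that orbits which nearly maximize this distance follow a periodic sequence of branches. This contradicts the circulation.

Sections \ref{sec:models} and \ref{sec:example} prove Theorem \ref{thm:example} by a sequence of quasiconformal surgeries. Two of the devices appear already in \cite{G}. One is to attach thin protrusions along a finite orbit segment whose ends lie far out. The other is to pull back conformal structures along orbits that are stopped on leaving the domain. To control the boundary map, we carry the conjugacy on a whole slit plane and open the slits at every step. To control the singular values, we use a form of Runge's theorem which locates the critical values; compare Bishop and Lazebnik \cite{BL}. Appendix \ref{app} contains this lemma and the construction of a protrusion.

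\subsection*{Notation}

Closures and boundaries are taken in $\C$, except for subsets of the sphere $\Ch$. The set $S(f)$ is the closure of the set of finite critical and asymptotic values. We write $\Delta_R=\{|z|\leq R\}$. The right half-plane is $\HH$, with hyperbolic distance $d$. We use the following topological facts.
\begin{itemize}
\item[(T1)] A continuum that is locally connected outside a countable set is locally connected \cite[Chapter V]{N}.
\item[(T2)] The complementary components of a locally connected continuum in $\Ch$ have locally connected boundaries, and only finitely many exceed any given spherical diameter. They are Jordan domains if the continuum has no cut point \cite[Chapter VI]{W}.
\item[(T3)] A plane domain that contains a closed unbounded connected set contains a curve to $\infty$ \cite[Lemma A.1]{R}.
\end{itemize}

\section{Gaps and Circulation}\label{sec:gaps}

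In this section and the next, $U$ is an \emph{unbounded} Siegel disk with center $0$ and rotation number $\theta$, and $f\colon\partial U\to\partial U$ is a homeomorphism. By \cite[Observation 3.2]{R}, which holds for all entire functions, $f(z)\to\infty$ as $z\to\infty$ in $\cl U$. So $f\colon\cl U\to\cl U$ is a homeomorphism. We denote its inverse by $g$, and the closed invariant subdisks of $U$ by $K_r$, $0<r<1$.

A \emph{gap} is a component of $\C\setminus\cl U$. Gaps are simply connected. Following straight segments from a point of a gap towards $U$, we find uncountably many accessible boundary points. So every gap has an accessible boundary point which is not periodic and whose orbit contains no critical point. We call such a point \emph{generic}.

\begin{lem}[Extension to the sphere]\label{lem:extension}
There are a locally connected continuum $A\supset\cl U\cup\{\infty\}$ and a homeomorphism $F$ of $\Ch$ fixing $\infty$ such that $F=f$ on $A\cap\C$. Every noncritical point of $\cl U$ is interior to $A$, and the components of $\Ch\setminus A$ are Jordan domains.
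\end{lem}

\begin{proof}
Let $C$ be the set of critical points in $\cl U$. Both $C$ and $f(C)$ are closed and discrete. Around each point of $\cl U\setminus f(C)$ choose a disk that avoids $f(C)$ and carries a branch of $f^{-1}$ agreeing with $g$ on $\cl U$. If two of these disks still meet after their radii are halved, then one contains the center of the other, so the two branches agree. Hence $\cl U\setminus C$ has a neighborhood on which $f$ is injective and omits $f(C)$.

Within this neighborhood choose closed disks $B_i$, centered on $\cl U\setminus C$, whose interiors cover $\cl U\setminus C$. We require the family to be locally finite in $\C\setminus C$, and all $B_i$ and $f(B_i)$ to have diameter at most $1$. Then
\[ A=\bigcup B_i\cup C\cup\{\infty\} \]
is a continuum, locally connected by (T1). With $\infty\mapsto\infty$, the map $f$ takes $A$ homeomorphically to a continuum $A'$. The open set $O=\bigcup\inter B_i$ is connected and dense in $A$. So $A$ and $A'$ have no cut points, and their complementary components are Jordan domains by (T2).

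Let $G$ be a component of $\Ch\setminus A$. The Jordan curve $f(\partial G)$ avoids $f(O)$, which is connected and dense in $A'$. It therefore bounds a component $G'$ of $\Ch\setminus A'$. By symmetry, $G\mapsto G'$ is a bijection. Extend $f$ over each $G$ by the Schoenflies theorem. The resulting bijection is continuous by the statement about diameters in (T2).
\end{proof}

The map $F$ permutes the gaps.

\begin{lem}[Gaps wander]\label{lem:wander}
No gap is periodic under $F$.
\end{lem}

\begin{proof}
After passing to an iterate, suppose that $F(W)=W$. In the universal cover of $\C\setminus\{0\}$, choose a lift $\tilde W$ of $W$ and a lift $\tilde F$ of $F$ preserving $\tilde W$. Over $U$, the map $\tilde F$ translates the linearizing angle, measured in turns, by an irrational number $\theta'$. Choose $N$ with $|N\theta'|>1$.

Let $\alpha\subset W$ be an arc landing at a generic point $p$. Choose a simple arc $\beta\subset W$ from $p$ to $F^N(p)$ which begins along $\alpha$ and ends along $F^N(\alpha)$. Its lift to $\tilde W$ joins a point $\tilde p$ to $\tilde F^N(\tilde p)$.

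For $r$ near $1$, let $\sigma$ be a shortest segment from $K_r$ to $p$, starting at $a\in\partial K_r$. Follow $\sigma$ and $F^N(\sigma)$ from $K_r$ until they first meet $\cl\beta$, and join them along $\cl\beta$. This gives a simple arc outside $K_r$ from $a$ to $F^N(a)$. It differs from $\beta$ only in small neighborhoods of $p$ and $F^N(p)$. So the endpoints of its lift differ in angle by $N\theta'$. This lift and its translate by one turn have linked endpoints, and hence intersect. That is impossible for a simple arc.
\end{proof}

\begin{lem}[Circulation]\label{lem:circulation}
Let $q\geq1$, let $W$ be a gap, and let $C\subset W$ and $C'\subset F^{-q}(W)$ be closed unbounded connected sets. Then there are $N$ and $R$ such that no orbit segment
\[ z,\ f^q(z),\ \dots,\ f^{Nq}(z)\qquad(z\in\cl U) \]
lies in a single component of $\C\setminus(\Delta_R\cup C\cup C')$.
\end{lem}

\begin{proof}
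Passing to an iterate, we may take $q=1$. Put $W'=F^{-1}(W)$. The angles $0$ and $-\theta$ cut the circle into two arcs. Choose $N$ such that neither arc contains $N+1$ consecutive points of an orbit of the rotation.

By (T3), there is a simple curve $\ell$ in $W$ from a generic point $p$ to $\infty$. The curves $F^{-j}(\cl\ell)$, $0\leq j\leq N+1$, are pairwise disjoint by Lemma \ref{lem:wander}. As in the previous proof, alter $\ell$ near $p$ to obtain a simple curve $\ell_0$ that starts on some $\partial K_r$ and otherwise lies outside $K_r$. If the alteration is small, then the curves $\ell_j=F^{-j}(\ell_0)$ are still pairwise disjoint.

The curves $\ell_0$ and $\ell_1$ cut $\C\setminus K_r$ into two sectors $S$ and $S'$, lying over arcs $I$ and $I'$ of $\partial K_r$. The set $F^{-j}(S)$ is the sector between $\ell_j$ and $\ell_{j+1}$ over $F^{-j}(I)$. These arcs, for $0\leq j\leq N$, have empty intersection. Since the $\ell_j$ are disjoint, so do the sectors. The same holds for $S'$. Moreover, $\ell_0\cup\ell_1$ meets $\cl U$ in a bounded set. So for large $R$, every orbit segment $z,\dots,f^N(z)$ in $\cl U\setminus\Delta_R$ contains points $y\in S$ and $y'\in S'$.

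Choose $b\in\ell_0$ and $b'\in\ell_1$ such that the tails starting at these points lie in $W$ and $W'$. Join $b$ to $C$ by an arc in $W$, and $b'$ to $C'$ by an arc in $W'$. Let $\gamma$ be an arc from $b$ to $b'$ in $\ell_0\cup K_r\cup\ell_1$. Enlarge $R$ so that $\Delta_R$ contains these three arcs.

Suppose that a path $\pi$ joins $y$ to $y'$ and avoids $\Delta_R\cup C\cup C'$. By (T3), there are curves from $b$ and $b'$ to $\infty$ in $W\setminus\pi$ and $W'\setminus\pi$. With $\gamma$ and $\infty$ they form a closed curve avoiding $\pi$. Its winding number in the annulus $\Ch\setminus\{y,y'\}$ is therefore zero. Now replace the two curves by the tails of $\ell_0$ and $\ell_1$. This adds two closed curves that avoid the connected set $\cl U$, so the winding number stays zero. But the result is a Jordan curve separating $y$ from $y'$, a contradiction.
\end{proof}

\section{Proof of the Boundedness Theorems}\label{sec:bounded}

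\begin{proof}[Proof of Theorem \ref{thm:bounded}]
By \cite[Theorem 1]{R} we may assume that $E$ is unbounded. Suppose that $U$ is unbounded as well.

\smallskip\noindent\emph{Branches near infinity.}
Let $D$ be a closed disk centered at $0$ which contains $S(f)\setminus E$ and meets every component of $E$. Then $D\cup E$ is connected, and $D\cup E\cup\{\infty\}$ is locally connected by (T1). Every component $Y$ of $\C\setminus(D\cup E)$ is simply connected and free of singular values.

If $Y$ is unbounded, choose a conformal map $\psi_Y\colon Y\to\HH$. By (T2) and Carath\'eodory's theorem, $\psi_Y^{-1}$ extends continuously to the boundary as a map to $\Ch$. Only one boundary point maps to $\infty$, since otherwise a crosscut of $Y$ would separate $D\cup E$. We may thus arrange that $\psi_Y(w)\to\infty$ if and only if $w\to\infty$. The sets $Y(\rho)=\{w\in Y\colon|\psi_Y(w)|>\rho\}$ are connected and form a basis of neighborhoods of $\infty$ in $Y$.

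Let $D'\supset D$ be a larger open disk. Each $w\in\cl U\setminus D'$ lies in some $Y$, and determines a branch $\phi$ of $f^{-1}$ on $Y$ by $\phi(w)=g(w)$. This branch is a locally constant function of $w$. Every point of $U\setminus D'$ can be joined within $U\setminus D'$ to the compact set $\cl U\cap\partial D'$. So only finitely many branches occur for $w\in U\setminus D'$. Call such a branch \emph{relevant} if its domain is unbounded.

A relevant branch $\phi$ omits $E$, because $f(E)\subset E$, and $\phi(w)\to\infty$ as $w\to\infty$. So for some $\rho$ it maps $Y(\rho)$ into a single unbounded component $Y^*$, its \emph{target}. The coordinate
\[ \zeta=\psi_Y(w)-\rho^2/\psi_Y(w) \]
maps $Y(\rho)$ conformally onto $\HH$. In the coordinates $\zeta$ and $\psi_{Y^*}$, the branch becomes a holomorphic map $\tilde\phi\colon\HH\to\HH$ tending to $\infty$ at $\infty$.

Call $\phi$ \emph{neutral} if $d(1,\zeta)-d(1,\tilde\phi(\zeta))$ is bounded along some sequence $\zeta\to\infty$. In this case the Julia--Carath\'eodory theorem gives $a>0$ with $\tilde\phi(\zeta)/\zeta\to a$ as $\zeta\to\infty$ nontangentially. By Rouch\'e's theorem, $\tilde\phi(\HH)$ then contains all large real numbers. Distinct branches of $f^{-1}$ have disjoint images, so
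\begin{equation}\label{eq:unique}
\text{each component is the target of at most one neutral branch.}
\end{equation}

\smallskip\noindent\emph{Extremal orbits.}
For $w\in U\setminus D'$ in an unbounded component $Y$, set $t(w)=d(1,\psi_Y(w))$. Set $t=0$ elsewhere in $U$. Since $\cl U\cap E=\emptyset$, the function $t$ is bounded on bounded subsets of $U$. It tends to $\infty$ at $\infty$. For large $w\in U$ with branch $\phi$,
\begin{equation}\label{eq:loss}
t(w)-t(g(w))=d(1,\zeta)-d(1,\tilde\phi(\zeta))+O(1).
\end{equation}
By the Schwarz--Pick lemma, there is therefore $c>0$ with $t\circ g\leq t+c$ on $U$.

Let $r_n\to1$, and choose $z_n\in K_{r_n}$ with $t(z_n)\geq\sup_{K_{r_n}}t-1$. Then $t(z_n)\to\infty$, and
\[ t(z_n)-jc\leq t(f^j(z_n))\leq t(z_n)+1\qquad(j\geq0). \]
In particular, $f^j(z_n)\to\infty$ for each fixed $j$. After passing to a diagonal subsequence, a single relevant branch $\phi_j$ takes $f^{j+1}(z_n)$ to $f^j(z_n)$ for all large $n$. By \eqref{eq:loss}, each $\phi_j$ is neutral.

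The target of $\phi_{j+1}$ is the domain of $\phi_j$. So $\phi_j$ determines $\phi_{j+1}$ by \eqref{eq:unique}, and there are $m$ and $q\geq1$ with $\phi_{j+q}=\phi_j$ for $j\geq m$. Let $Y$ be the target of $\phi_m$. For large $\rho$, the branch $\phi_m\circ\dots\circ\phi_{m+q-1}$ of $f^{-q}$ is defined on $Y(\rho)$. Its image $V_\rho$ is connected, avoids $E$, and tends to $\infty$ as $\rho\to\infty$. For fixed $\rho$ and $k\geq0$,
\begin{equation}\label{eq:trapped}
f^{m+kq}(z_n)\in V_\rho\qquad\text{for all large $n$.}
\end{equation}

\smallskip\noindent\emph{The contradiction.}
Let $C$ be an unbounded component of $E$, and $W$ the gap containing it. Near a generic boundary point of $W'=F^{-q}(W)$ we have $F^q=f^q$. So there is $y\in W'$ with $f^q(y)\in W$. Join $f^q(y)$ to $C$ by an arc $\alpha\subset W$, and let $C'$ be the component of $f^{-q}(\alpha\cup C)$ containing $y$. It avoids $\cl U$, so it lies in $W'$.

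The set $C'$ is unbounded. Otherwise it would lie in a compact, relatively open subset of $f^{-q}(\alpha\cup C)$, and the open map $f^q$ would send this subset onto the unbounded connected set $\alpha\cup C$.

Take $N$ and $R$ from Lemma \ref{lem:circulation}. For large $\rho$, the set $Y(\rho)$ avoids $\alpha\cup C$, and $V_\rho$ avoids $\Delta_R\cup C\cup C'$. Now \eqref{eq:trapped} contradicts the lemma. So $U$ is bounded, and the last assertion follows from Herman's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wandering}]
Suppose that $U$ is unbounded, and take $A$ and $F$ from Lemma \ref{lem:extension}. Call a component $G$ of $\Ch\setminus A$ \emph{regular} if $f$ maps it bijectively onto $G'=F(G)$. Bounded components are regular by the argument principle.

An unbounded $G$ is regular if the closure of $G'$ in $\C$ contains no singular value. Indeed, $F^{-1}$ on the boundary line then continues to a branch of $f^{-1}$ on this closed half-plane. The branch tends to $\infty$ at $\infty$, so it maps $G'$ onto one side of $\partial G$. That side avoids $U$, and hence is $G$.

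By (T2), only finitely many unbounded $G'$ meet any given disk. The hypothesis on $S(f)$ therefore shows that only finitely many gaps contain irregular components. For every other gap $W$ we have $f(W)=F(W)$.

As $f$ is not injective, some component is irregular. So there is an unbounded gap $W$. By Lemma \ref{lem:wander}, the unbounded gaps $W_j=F^j(W)$ are distinct, and thus $f(W_j)=W_{j+1}$ for all large $j$. These $W_j$ lie in the Fatou set by Montel's theorem, and their boundaries lie in $\partial U$. They are unbounded wandering domains, contrary to assumption.
\end{proof}

\section{Models on Slit Planes}\label{sec:models}

The rest of the paper is independent of Sections \ref{sec:gaps} and \ref{sec:bounded}. Fix an irrational $\theta$. We write the points of an auxiliary plane $\PP$ as $e^{2\pi w}$, and work in the coordinate $w=t+ix$, where $t\in[-\infty,\infty)$ and $x\in\mathbb R/\mathbb Z$. The unit disk is $\D=\{t<0\}$, and the rotation is $T(w)=w+i\theta$.

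A \emph{half-strip} is a set $\{t\geq t_0,\ |x-x_0|\leq\delta\}$. A \emph{slit plane} is a set
\[ \Omega=\PP\setminus\{t\geq s,\ x\in X\},\qquad s>0,\quad X\text{ finite}. \]
We put $\Omega^\circ=\Omega\cap T^{-1}(\Omega)$, which is again a slit plane.

\begin{defn}[Models]
A \emph{model} $(H,F)$ consists of an injection $H\colon\Omega\to\C$ of a slit plane, fixing the origin, and a map $F\colon D\to\C$ on a simply connected domain, such that:
\begin{itemize}
\item[(M1)] $H(w)\to\infty$ if and only if $t\to+\infty$;
\item[(M2)] $O:=H(\Omega^\circ)$ lies in $D$, and $F\circ H=H\circ T$ on $\Omega^\circ$;
\item[(M3)] there is a quasiconformal homeomorphism $\Phi$ of $\C$ fixing $0$ and $1$, the \emph{straightening}, such that $\Phi\circ H$ and $\Phi\circ F\circ\Phi^{-1}$ are holomorphic.
\end{itemize}
An \emph{$n$-corridor} is a half-strip $J\subset\Omega^\circ$ with $t_0<0$ such that $|H|>n$ on $J\cup T(J)$. The model has \emph{level} $n$ if:
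\begin{itemize}
\item[(L1)] $\Delta_n\subset D$, and $F^{-1}(\Delta_n)$ is compact;
\item[(L2)] no critical value of $F$ in $\Delta_n$ lies on $H(\partial\D)$;
\item[(L3)] there is an $n$-corridor.
\end{itemize}
\end{defn}

By (M2), $F$ is injective on $O$. By (L1), it has finitely many critical values in $\Delta_n$; we count these with multiplicity. Adding or lengthening slits, with $s$ remaining positive, preserves all the conditions once the corridor is narrowed.

The next lemma changes $H$ along a long orbit segment while changing $F$ only far out.

\begin{lem}[Moves along an orbit segment]\label{lem:move}
Let $(H,F)$ be a model with an $n$-corridor $J$. Let $V$ be a finite union of disjoint half-strips, and let $M\geq1$. Suppose that the sets $V_j=T^j(V)$, $-1\leq j\leq M+1$, are disjoint and that $V_{-1}\cup V_M\subset J$.

Let $\hat\Omega\subset\Omega$ be a slit plane containing all the $\partial V_j$, and let $\tau\colon\hat\Omega\to\Omega$ be a $K$-quasiconformal embedding such that:
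\begin{itemize}
\item $\tau$ is the identity outside $V_0\cup\dots\cup V_M$, and $\tau(V_j\cap\hat\Omega)\subset V_j$;
\item $\tau\circ T=T\circ\tau$ on $\hat\Omega^\circ\setminus(V_{-1}\cup V_M)$;
\item $\re\tau(w)\to+\infty$ if and only if $t\to+\infty$.
\end{itemize}
Put $\hat H=H\circ\tau$, $\hat O=\hat H(\hat\Omega^\circ)$ and $Y=H(V_{-1}\cup V_M)$. On $\hat D=(D\setminus Y)\cup\hat O$ define
\[ \hat F=F\ \text{ on }D\setminus Y,\qquad \hat F=\hat H\circ T\circ\hat H^{-1}\ \text{ on }\hat O. \]
Then $(\hat H,\hat F)$ is a model with $\hat O\subset O$, and the dilatation of the straightening grows by a factor of at most $K$. On $Y$, the quantities $|z|$, $|F(z)|$ and (where defined) $|\hat F(z)|$ exceed $n$.
\end{lem}

In particular, the move preserves (L1) at level $n$ and the critical values in $\Delta_n$.

\begin{proof}
The commutation relation shows that the two definitions of $\hat F$ agree. Together with $J\subset\Omega^\circ$, it also gives $\hat O\subset O$. Conditions (M1) and (M2) are immediate. Both $F$ and $\hat F$ map points of $Y$ into $H(T(J))$, which proves the last assertion.

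The set $Y$ is closed and $\partial Y\subset\hat O$, so $\hat D$ is open and connected. The continuum $\Ch\setminus\hat O$ avoids $\partial Y$, so its part $(Y\setminus\hat O)\cup\{\infty\}$ is connected. The union of this part with $\Ch\setminus D$ is $\Ch\setminus\hat D$. Hence $\hat D$ is simply connected.

For (M3), use $\Phi$ as a coordinate. On $\hat H(\hat\Omega)$, push the standard conformal structure forward by $\hat H$. Up to a null set, this region and this structure are $\hat F$-invariant. At any other point, pull the structure back from the first entry of the orbit into the region. If there is no entry, use the standard structure. Before entry the orbit only sees the holomorphic map $F$. So we obtain an invariant structure of dilatation at most $K$, and the measurable Riemann mapping theorem applies.
\end{proof}

\section{Construction of the Example}\label{sec:example}

\begin{prop}[Raising the level]\label{prop:step}
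Let $(H,F)$ be a model of level $n$, let $K>1$, and let $\delta>0$ be sufficiently small. There is a map $\tilde H$, and for every $\eps>0$ a map $\tilde F$, such that $(\tilde H,\tilde F)$ is a model of level $n+1$ and:
\begin{itemize}
\item[(a)] the dilatation of the straightening grows by a factor of at most $K$;
\item[(b)] $\tilde H=H$ on $\{t\leq-\delta\}$, and the closure of $\tilde O$ lies in $O$;
\item[(c)] $|\tilde F-F|<\eps$ on $\Delta_n$;
\item[(d)] if $z\in\tilde O$ and $\tilde F(z)\neq F(z)$, then $|z|$, $|F(z)|$ and $|\tilde F(z)|$ exceed $n$;
\item[(e)] each critical value of $F$ in $\Delta_n$ lies in $H(\{t<-\delta\})$ or outside the closure of $\tilde O$;
\item[(f)] the critical values of $\tilde F$ in $\Delta_n$ can be assigned injectively to those of $F$ in $\Delta_n$, each moving by less than $\eps$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\delta$ so small that the critical values in $\Delta_n\cap H(\D)$ lie in $H(\{t<-\delta\})$. By (L2), we can add slits so that the other critical values in $\Delta_n$ lie outside $H(\Omega)$. Then (e) will follow from (b). We perform three surgeries, each of dilatation at most $K^{1/3}$.

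\smallskip\noindent\emph{Step 1: a new corridor.}
Choose $x_0$ whose orbit avoids the angles of the slits, and $M\geq1$, such that $x_0-\theta$ and $x_0+M\theta$ are interior angles of the corridor. For small $\delta'\leq\delta$, the half-strip $V=\{t\geq-\delta',\ |x-x_0|\leq\delta'\}$ is as in Lemma \ref{lem:move}, and the $V_j$ avoid all slits.

On each of $V_0,\dots,V_M$, let $\tau$ be the translate of the map from Lemma \ref{lem:finger}, applied with $\delta'$. Add its slits, and lengthen slits so that all start at the same height. Lemma \ref{lem:move} gives a model $(H_a,F_a)$. If the constant $L$ of Lemma \ref{lem:finger} is large, then $\{t\geq-\rho,\ |x-x_0|\leq a/2\}$ is an $(n+1)$-corridor for it, by (M1).

\smallskip\noindent\emph{Step 2: opening the slits.}
Let the slits of $\Omega_a^\circ$ be $\{t\geq s,\ x\in X\}$. Choose a finite set $X_0$, with one point on each orbit that meets $X$, and a new $M$, such that
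\[ X\subset\bigcup_{0\leq j<M}(X_0+j\theta) \]
and such that $X_0-\theta$ and $X_0+M\theta$ consist of interior angles of the $(n+1)$-corridor. To do so, first go far back along each orbit, and then take $M$ large with $(M+1)\theta$ close to $0$ modulo $1$. Let $V$ be the union of the half-strips $\{t\geq s/5,\ |x-x_0|\leq\delta''\}$, $x_0\in X_0$, with $\delta''$ small.

In each half-strip of $V_0\cup\dots\cup V_M$, measure $x$ from the center. Cut along $\{t\geq2s/5,\ x=0\}$, and set
\[ \tau(w)=w+i\eta\operatorname{sign}(x)\chi(w). \]
Here $\chi$ is a fixed smooth function with values in $[0,1]$ and bounded gradient. It vanishes if $t\leq2s/5$ or $|x|\geq\delta''$, and equals $1$ if $t\geq3s/5$ and $|x|\leq\delta''/2$. For small $\eta$, the map $\tau$ is an embedding of dilatation close to $1$. Its image avoids each of the half-strips
\[ Z=\{t\geq3s/5,\ |x|\leq\eta\}. \]
Call $Z$ \emph{final} if it lies in $V_M$. Every slit of $\Omega_a^\circ$ is interior to a nonfinal $Z$.

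Lemma \ref{lem:move}, applied with $n+1$, gives a model $(H_b,F_b)$, with domain $D_b$ and exceptional set $Y$. We put $\tilde H=H_b$, so that $\tilde O=O_b$. A narrower corridor avoiding the $V_j$ is an $(n+1)$-corridor for $\tilde H$.

For nonfinal $Z$, the curve $H_a(\partial Z)$ is a properly embedded line. Let $G_Z$ be its closed side not containing $0$. The set
\[ C=H_a\Bigl(\PP\setminus\bigcup_{Z\text{ nonfinal}}\inter Z\Bigr) \]
is closed by (M1), and its boundary consists of these lines. So the $G_Z$ are disjoint, and $C=\C\setminus\bigcup\inter G_Z$. The image of $\tilde H$ lies in the interior of $C$, and $C\subset O_a\subset O$. This proves (b).

\smallskip\noindent\emph{Step 3: filling the sets $G_Z$.}
We argue as though $F_b$ were holomorphic. In general, the same argument is carried out in the straightening coordinate. There the disks $\Delta_k$ become closed Jordan domains, and closeness on compact sets is transferred by uniform continuity.

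For every $Z$, define the \emph{collar}
\[ A_Z=H_a\bigl(\{w\in Z\colon t\leq4s/5\text{ or }|x|\geq\eta/2\}\bigr). \]
For nonfinal $Z$, the map $F_b=F_a$ takes $A_Z$ injectively onto $A_{T(Z)}$ and preserves the coordinate $t$. For final $Z$, the collar lies in $Y\setminus\tilde O$, outside $D_b$.

Choose $t_1>s$ such that $|H_a|>n+3$ for $t\geq t_1$. Let $B_Z$ and $A_Z^*$ be the parts of $A_Z$ where $t\geq t_1$ and $t\leq t_1+1$, respectively. From now on, unions are over nonfinal $Z$. Choose a smooth $\kappa\colon\C\to[0,1]$ which vanishes near $C$ and equals $1$ near the closure of $\bigcup(G_Z\setminus A_Z)$.

Apply Lemma \ref{lem:runge} to $F_b$, with $\Delta=\Delta_n$, $\Delta'=\Delta_{n+2}$, $B=\bigcup B_Z$ and the null set $\tilde H(\partial\D)$. It gives a polynomial $Q$, as close to $F_b$ as we wish near $\Delta_n\cup\bigcup A_Z^*$. On
\[ D_b\cup\bigcup G_Z=\C\setminus(Y\setminus\tilde O) \]
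define
\[ \tilde F=(1-\kappa)F_b+\kappa Q, \]
which is read as $Q$ where $\kappa=1$.

Let $B_Z^+$ be the union of $B_Z$ with those components of $G_Z\cap Q^{-1}(\Delta_{n+2})$ that meet $B_Z$. It is closed. The added components are as small as we wish, so $B_Z^+$ avoids $\Delta_{n+1}$. Restrict $\tilde F$ to the component $\tilde D$ of
\[ \C\setminus\Bigl((Y\setminus\tilde O)\cup\bigcup B_Z^+\Bigr) \]
containing $0$. The removed set together with $\infty$ is connected, so $\tilde D$ is simply connected. It contains $\tilde O$ and $\Delta_{n+1}$. Since $\tilde F=F_b$ on $\tilde O$, we have (M2), and (c) and (d) follow from Lemma \ref{lem:move}.

\smallskip\noindent\emph{Straightening.}
The map $\tilde F$ is holomorphic outside a compact subset $N$ of $\bigcup\inter A_Z^*$, which does not depend on $Q$. On $N$, its dilatation tends to $1$ as $Q\to F_b$. Under $F_b$, the set $N$ travels through the interiors of the $A_Z^*$ and reaches a final collar within $M$ steps. So if $Q$ is close to $F_b$, every $\tilde F$-orbit that meets $N$ leaves $\tilde D$ within $M$ steps.

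Along such orbits, pull the standard structure back from the time of exit. Elsewhere use the standard structure. The result is invariant and has dilatation close to $1$. It is standard almost everywhere on the image of $\tilde H$, since almost all orbits there remain in that image. This gives (M3) and (a).

\smallskip\noindent\emph{The level.}
If $Q$ is close to $F_b$, then $\tilde F$ has no critical points in $C\cup\bigcup A_Z^*$. Its critical points are thus critical points of $Q$, which gives (f) and (L2).

It remains to show that $\tilde F^{-1}(\Delta_{n+1})$ is compact. It is bounded, because $F_a$ is proper on $C$ and $Q$ is a polynomial. It cannot accumulate on $Y$, where $|F_a|$ and $|F_b|$ exceed $n+1$. Suppose that it accumulates at $z\in B_Z^+$. It cannot do so through $C\cup(A_Z\setminus B_Z)$: there $\tilde F$ is close to $F_a$, and $|F_a|>n+2$ at points of the collar close to $B_Z$. So it accumulates through $G_Z\setminus A_Z$. Then $z\in\inter G_Z$ and $|Q(z)|\leq n+1$. A whole neighborhood of $z$ therefore belongs to $B_Z^+$, which is absurd. This proves (L1).
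\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The identity of $\PP$ and the rotation form a model of level $0$. Proposition \ref{prop:step} yields models $(H_n,F_n)$ of level $n$. In passing from $n$ to $n+1$, we choose the constants as follows.

First, $\prod K_n<\infty$. Second, $\delta_n$ decreases to $0$, and is so small that the $n$-corridor meets $\{t<-\delta_n\}$. The open set
\[ \Pi_n=H_n(\{t<-\delta_n\})\cup(\C\setminus\cl{O_{n+1}}) \]
is determined before $\eps_n$ is chosen. By (e), it contains the critical values of $F_n$ in $\Delta_n$. We require that $\sum_{m\geq n}\eps_m$ be less than $1$ and less than the distance from these values to $\C\setminus\Pi_n$.

By (b), the sequence $H_n$ is eventually constant on compact subsets of $\D$. Its limit $h\colon\D\to\C$ is injective, and is unbounded by the choice of $\delta_n$. By (c), $F_n$ converges locally uniformly to a map $F\colon\C\to\C$ with $F\circ h=h\circ T$. A subsequence of the straightenings converges to a quasiconformal map $\Phi$. Then $f=\Phi\circ F\circ\Phi^{-1}$ is entire, and $\Phi\circ h$ conjugates the rotation conformally to $f$ on $U=\Phi(h(\D))$.

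The function $f$ is not linear, since $U$ would then be a round disk. Proper invariant subdisks of a Siegel disk are bounded, so $U$ is the whole Siegel disk. As $U$ is unbounded, $f$ is transcendental.

\smallskip\noindent\emph{The boundary map.}
By (b), the closure $\Lambda$ of $h(\D)$ lies in every $O_n$. By (d), $F=F_k$ on $\Lambda\cap\Delta_k$. So $F$ is injective on $\Lambda$. Also by (d), if $z\in\Lambda$ and $|F(z)|\leq k$, then $F_k(z)=F(z)$. The set $\{z\in O_k\colon|F_k(z)|\leq k\}$ is bounded by (M1), so $F$ is proper on $\Lambda$. Since $F(h(\D))=h(\D)$, it is a homeomorphism of $\Lambda$. Hence $f$ is a homeomorphism of $\partial U$.

\smallskip\noindent\emph{The singular values.}
Let $\Sigma$ be the set of points every neighborhood of which contains critical values of infinitely many $F_m$. For $m>k$, a critical value of $F_m$ in $\Delta_k$ can be traced back by (f) to a critical value of $F_{k+1}$ in $\Delta_{k+1}$. The assignments are injective, so there are only finitely many such chains. Each chain terminates or converges to a point of $\Pi_{k+1}$. The sets $\Pi_n$ avoid $\partial h(\D)$. Thus $\Sigma$ is discrete and disjoint from $\partial h(\D)$.

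Let $B$ be a disk whose closure avoids $\Sigma$. For large $m$, the map $F_m$ is an unbranched covering over $B$, by (L1). Let $z$ be a noncritical point of $f$ with $f(z)\in\Phi(B)$. The straightened maps $F_m$ then have univalent inverse branches through $z$. By Koebe's theorem, a subsequence converges to a branch of $f^{-1}$ on $\Phi(B)$ through $z$. So $f$ is a covering over $\Phi(B)$, and $S(f)\subset\Phi(\Sigma)$.
\end{proof}

\appendix

\section{Two Analytic Lemmas}\label{app}

\begin{lem}[A protrusion]\label{lem:finger}
Let $\delta,L>0$ and $K>1$. There are $a,\rho\in(0,\delta)$ and a $K$-quasiconformal embedding
\[ \tau\colon\C\setminus\{t+ix\colon t\geq\rho,\ x=\pm a\}\to\C \]
with the following properties. It is the identity outside $\{t\geq-\delta,\ |x|\leq\delta\}$. It satisfies $\re\tau\geq L$ on $\{t\geq-\rho,\ |x|<a\}$. Finally, $\re\tau\to+\infty$ if and only if $t\to+\infty$.
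\end{lem}

\begin{proof}
Choose smooth $\chi_1,\chi_2\colon\C\to[0,1]$, even in $x$ and with bounded gradients. Let $\chi_1=1$ for $|w|\leq\delta/2$ and $\chi_1=0$ for $|w|\geq\delta$. Let $\chi_2=1$ on $\{t\geq-\delta/2,\ |x|\leq\delta/2\}$ and $\chi_2=0$ outside $\{t\geq-\delta,\ |x|\leq\delta\}$. For small $\eta>0$, define
\[ u(w)=w-\eta\chi_1(w)\log|w|-i\eta\chi_2(w)\arg(-w),\qquad w\in\C\setminus[0,\infty). \]
This map is holomorphic for $|w|<\delta/2$. For $|w|\geq\delta/4$, its differential is the identity up to $O(\eta)$.

We claim that $u$ is injective. It preserves the upper and lower half-planes and is increasing on the negative axis. By symmetry, suppose that $u(w_1)=u(w_2)$ with $x_1,x_2>0$ and $|w_1|\leq|w_2|$.

If $|w_2|<\delta/2$, then $w_1=w_2$, because $\im u'=\eta x/|w|^2>0$ on the convex half-disk. So let $|w_2|\geq\delta/2$. If $|w_1|\geq\eta$, then $u$ moves both points by $O(\eta\log(1/\eta))$. They are therefore close together, and the estimate on the differential gives $w_1=w_2$.

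Finally, let $|w_1|<\eta$. Where $\chi_2=1$ and $x>0$, we have
\[ \im u=\pi\eta+x-\eta\arg w. \]
Hence $\im u(w_1)<\pi\eta$, and also $\re u(w_1)>0$. This forces $x_2<\pi\eta$ and $t_2>\delta/4>\eta$. But then $\eta\arg w_2<x_2$, so $\im u(w_2)>\pi\eta$. This contradiction proves the claim.

Choose $\rho<\delta/8$ such that $\re u\geq L$ for $|w|\leq4\rho$. For $a<\rho$, cut the plane along $\{t\geq-\rho,\ x=\pm a\}$. Set
\[ \sigma(w)=(-\rho+ix)\,e^{-(t+\rho)/\rho}\qquad(t\geq-\rho,\ |x|<a), \]
and $\sigma(w)=w$ elsewhere. The half-strip is mapped into itself, onto the triangle with vertices $0$ and $-\rho\pm ia$. So $\sigma$ is an embedding that omits $[0,\infty)$, and its dilatation is $1+O(a/\rho)$. For small $\eta$ and $a/\rho$, the map $\tau(w)=u(\sigma(w-2\rho))+2\rho$ has the required properties.
\end{proof}

\begin{lem}[Approximation with control of critical values]\label{lem:runge}
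Let $F$ be holomorphic and nonconstant on a simply connected domain $D$, and let $X\subset D$ be compact. Let $\Delta$ be compact with $F^{-1}(\Delta)$ compact. Let $B\subset D$ be closed in $\C$, and let $\Delta'$ be a closed Jordan domain disjoint from $F(B)$. For every $\eps>0$ there is a polynomial $Q$ such that:
\begin{enumerate}
\item $|Q-F|<\eps$ on $X$;
\item the critical values of $Q$ in $\Delta$ can be assigned injectively to those of $F$ in $\Delta$, each moving by less than $\eps$;
\item every component of $Q^{-1}(\Delta')$ that meets $B$ has diameter less than $\eps$;
\item no critical value of $Q$ lies in a prescribed set of area zero.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarge $X$ to a closed Jordan domain whose interior contains $F^{-1}(\Delta)$. Hilbert's lemniscate theorem, in the form given by Fekete polynomials \cite[Section 5.5]{Ra}, provides a polynomial $P$ with all zeros in $X$ such that
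\[ X\subset\{|P|<1\}\qquad\text{and}\qquad\Lambda:=\{|P|\leq1\}\subset D. \]
Every component of $\{|P|<1\}$ contains a zero, so this set is connected. By the Riemann--Hurwitz formula, it contains all critical points of $P$.

By Runge's theorem, choose a polynomial $L$ very close to $F$ near $\Lambda$. Put
\[ Q_m=L+P^m+c_m, \]
where the constants $c_m\to0$ are chosen to ensure (4). Then $Q_m\to L$ locally uniformly on $\{|P|<1\}$, which gives (1). Outside any neighborhood of $\Lambda$, both $Q_m$ and $Q_m'$ tend uniformly to $\infty$.

Suppose that critical points $z_m$ of $Q_m$ converge, along a subsequence, to $z\in\Lambda$. Then $P(z_m)^m\to0$. This is clear if $|P(z)|<1$. Otherwise it follows from the identity $P^m=-PL'/(mP')$ at $z_m$. Thus $Q_m(z_m)\to L(z)$. We may assume that $L(\Lambda\setminus\inter X)$ avoids $\Delta$. So for large $m$, the critical points of $Q_m$ over $\Delta$ lie in $X$, and (2) follows from Hurwitz's theorem.

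For (3), choose a smooth closed Jordan domain $\Delta''$ that contains $\Delta'$ in its interior and avoids $F(B\cap\Lambda)$. We may assume that $L$ stays at positive distance from $\Delta''$ on a bounded neighborhood $N$ of $B\cap\Lambda$. On $N\cap Q_m^{-1}(\Delta'')$, the modulus $|P^m|$ is then bounded below for large $m$. So $|Q_m'|\geq cm$ there, for some $c>0$.

The points of $B\cap Q_m^{-1}(\Delta')$ approach $B\cap\Lambda$ as $m\to\infty$. The inverse branch through such a point continues along paths of bounded length in $\Delta''$, and moves only by $O(1/m)$. So it stays in $N$ and is defined on all of $\Delta''$. The corresponding component of $Q_m^{-1}(\Delta')$ has diameter $O(1/m)$.
\end{proof}

\end{document}
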